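\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[unicode]{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Which relatively Anosov groups are relatively Morse}
\author{Claude}
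\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the relatively Morse groups among the relatively Anosov groups by an algebraic condition on their peripheral subgroups. We deduce that non-Morse relatively $\Psf_1$-Anosov subgroups exist in $\SL(d,\Cb)$ exactly when $d\geqslant 5$, and in $\SL(d,\Rb)$ exactly when $d\geqslant 11$.
\end{abstract}

\maketitle

\section{Introduction}

Anosov groups, which originate in work of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, play the role of convex cocompact groups in higher rank. Kapovich--Leeb--Porti \cite{KLP17} showed that they can be recognized either from the dynamics on their limit sets or from the Morse property of their orbit maps. In the presence of cusps these descriptions give two definitions, both due to Kapovich--Leeb \cite{KL}. Let $\Kb$ be $\Rb$ or $\Cb$, and let $\Gamma<\SL(d,\Kb)$ be a discrete subgroup such that $(\Gamma,\Pc)$ is a non-elementary relatively hyperbolic pair. Then $\Gamma$ is
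\begin{itemize}
\item \emph{relatively $\Psf_1$-Anosov} if it is $\Psf_1$-divergent and its limit set of $(1,d-1)$-flags is transverse and equivariantly homeomorphic to $\partial(\Gamma,\Pc)$;
\item \emph{relatively $\Psf_1$-Morse} if some Gromov model of $(\Gamma,\Pc)$ has an equivariant $\Psf_1$-Morse quasi-isometric embedding into the symmetric space $\Xc$ of $\SL(d,\Kb)$.
\end{itemize}
The second property implies the first, and it determines the peripheral structure \cite[Theorem~8.3, Corollary~8.4]{KL}. Zhu--Zimmer \cite{ZZ1,ZZ2} proved the converse for representations of geometrically finite rank one groups with almost homogeneous cusps, and in particular for Fuchsian groups (see also Kim--Oh--Pan \cite{KOP}). Wang \cite{W1} recently showed that the converse is false in general, by an example in $\SL(5,\Cb)$.

In this paper we prove that the obstruction found by Wang is the only one, and we determine the dimensions in which it occurs. We also give a criterion for general semisimple groups, where a second obstruction appears.

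\subsection*{Almost ultrametric and semi-elliptic peripheral subgroups}

Let $\sigma_1(g)\geqslant\dots\geqslant\sigma_d(g)$ be the singular values of $g$, and put
\[\norm g=\sigma_1(g),\qquad D(g)=\norm g\norm{g^{-1}},\qquad \Delta(g)=\log\frac{\sigma_1(g)}{\sigma_2(g)}.\]
The \emph{scalar Cartan metric} on $\Gamma$ is the pseudometric $\log D(\gamma^{-1}\gamma')$. A subgroup $P$ is \emph{almost ultrametric} if $D(pq)\leqslant C\max\{D(p),D(q)\}$ for some $C$ and all $p,q\in P$. A closed group has this property if and only if a closed cocompact subgroup does: write $p=cp'$ and $q=q'c'$ with $p',q'$ in the subgroup and $c,c'$ bounded.

A peripheral subgroup $P$ of a relatively $\Psf_1$-Anosov group is a cocompact lattice in its real Zariski closure $L\ltimes U$, where $L$ is compact and $U$ is connected and unipotent (\cite[Proposition~4.2, Theorem~8.1]{ZZ1}, see also \cite[Theorem~4.4]{CZZ}). Let $\uf$ be the real Lie algebra of $U$. For $X\in\uf\setminus\{0\}$, let $k(X)$ be the largest $k$ with $X^k\neq0$. We call $P$ \emph{semi-elliptic} if $\uf$ has a basis $X_1,\dots,X_n$ such that, with $w_i=1/k(X_i)$,
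\begin{enumerate}
\item[(E1)] $X_{i_1}\cdots X_{i_j}=0$ whenever $w_{i_1}+\dots+w_{i_j}>1$;
\item[(E2)] $\lim_{R\to\infty}R^{-1}\exp\big(\sum_i R^{w_i}t_iX_i\big)\neq0$ for every $t\in\Rb^n\setminus\{0\}$.
\end{enumerate}
By (E1), the limit exists and is a polynomial in $t$. The name comes from the semi-elliptic polynomials of \cite[Section~11.1]{Hor}.

\begin{theorem}\label{thm: characterization}
For a relatively $\Psf_1$-Anosov group $\Gamma<\SL(d,\Kb)$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is relatively $\Psf_1$-Morse.
\item The scalar Cartan metric on $\Gamma$ is Gromov hyperbolic.
\item Every peripheral subgroup is almost ultrametric.
\item Every peripheral subgroup is semi-elliptic.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is due to Reyes--Wang \cite[Theorem~D]{RW}. The implication (1)$\Rightarrow$(3) is Wang's obstruction \cite{W1}, which rests on a lemma of Reyes and Wang. In \cite{W2}, Wang used it to show that the balls in $\uf$ are comparable to parallelepipeds, and so to find the growth of $P$. Our proof of (3)$\Rightarrow$(4) starts from the same subadditivity on $\uf$. The new implications are those leading back to (1).

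\subsection*{The optimal dimensions}

\begin{theorem}\label{thm: dimension}
The group $\SL(d,\Kb)$ contains a relatively $\Psf_1$-Anosov subgroup that is not relatively $\Psf_1$-Morse if and only if
\[\Kb=\Cb\ \text{ and }\ d\geqslant5,\qquad\text{or}\qquad \Kb=\Rb\ \text{ and }\ d\geqslant11.\]
In these cases the subgroup can be chosen Zariski dense.
\end{theorem}

Existence in $\SL(5,\Cb)$ is the result of \cite{W1}. The real example, both lower bounds and the Zariski density are new.

\subsection*{Other flag manifolds}

A \emph{grading} of $P$ is a traceless diagonalizable matrix $H$ with real eigenvalues $h_1\geqslant\dots\geqslant h_d$ such that $h_1$ and $h_d$ are simple, $h_1-h_d=1$, and
\[P\,V_{\geqslant s}=V_{\geqslant s},\qquad X\,V_{\geqslant s}\subset V_{\geqslant s+1/k(X)}\qquad(s\in\Rb,\ X\in\uf\setminus\{0\}).\]
Here $V_{\geqslant s}$ is the sum of the eigenspaces of $H$ with eigenvalue at least $s$.

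Let $G$ be a connected semisimple Lie group with finite center and no compact factors, and let $\kappa$ be its Cartan projection. Let $\theta$ be a symmetric set of simple roots meeting every simple factor. Fix an irreducible proximal representation $\Phi:G\to\SL(d,\Rb)$ such that $\theta$ is the union of the support of the highest weight and its opposite. Such representations exist, and for a suitable inner product $\Phi(G)$ is self-adjoint and
\begin{equation}\label{eq: plucker}
\min\{\Delta(\Phi(g)),\Delta(\Phi(g)^{-1})\}=\min_{\alpha\in\theta}\alpha(\kappa(g))
\end{equation}
\cite[Section~3]{GGKW}. A subgroup $\Gamma<G$ is relatively $\theta$-Anosov if and only if $\Phi(\Gamma)$ is relatively $\Psf_1$-Anosov \cite[Proposition~13.4]{ZZ1}.

\begin{theorem}\label{thm: general}
A relatively $\theta$-Anosov group $\Gamma<G$ is relatively $\theta$-Morse if and only if, for every peripheral subgroup $P$, the group $\Phi(P)$ is semi-elliptic and has a grading in the Lie algebra of $\Phi(G)$.
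\end{theorem}

\begin{corollary}\label{cor: cyclic}
A relatively $\theta$-Anosov group with virtually cyclic peripheral subgroups is relatively $\theta$-Morse. Every relatively Borel Anosov subgroup of $\SL(d,\Rb)$ is relatively Borel Morse.
\end{corollary}

The condition on the grading cannot be dropped. Thus the converse of the Reyes--Wang theorem, which holds for $\Psf_1$, fails for $\Psf_2$.

\begin{theorem}\label{thm: plucker}
For some $d$, there is a relatively $\Psf_2$-Anosov group $\Gamma<\SL(d,\Rb)$ that is not relatively $\Psf_2$-Morse, although $\wedge^2\Gamma$ is relatively $\Psf_1$-Morse.
\end{theorem}

We do not determine the optimal dimensions for $\Psf_k$ with $k\geqslant2$.

\subsection*{Results used in the proofs}

Let $o\in\Xc$ be the standard basepoint. We use the higher rank Morse lemma in the following form.

\begin{lemma}[{\cite[Theorems~1.3, 1.4]{KLP18}}]\label{lem: morse}
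A coarsely Lipschitz map $\psi$ from a geodesic space $\Yc$ to $\Xc$ is a $\Psf_1$-Morse quasi-isometric embedding if and only if there are $c,C>0$ such that
\[\Delta(g^{-1}g')\geqslant c\,d_{\Yc}(y,y')-C\qquad\text{whenever }\psi(y)=go,\ \psi(y')=g'o.\]
In this case $\Yc$ is Gromov hyperbolic. The same holds for $(G,\theta)$, with $\min_{\alpha\in\theta}\alpha\circ\kappa$ in place of $\Delta$.
\end{lemma}

Since $\log\sigma_1$ is additive on diamonds, a Morse embedding satisfies
\begin{equation}\label{eq: additive}
\norm{g^{-1}g''}\asymp\norm{g^{-1}g'}\norm{g'^{-1}g''}
\end{equation}
whenever $go,g'o,g''o$ are the images of three points lying in this order on a geodesic.

\begin{lemma}[{\cite[Definition~1.1, Theorem~1.7]{ZZ1}}]\label{lem: ZZ}
Let $\Gamma$ be relatively $\Psf_1$-Anosov with boundary map $(\xi^1,\xi^{d-1})$, and let $d_{GM}$ be the metric of a Groves--Manning cusp space.
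\begin{enumerate}
\item If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ with $x,y\in\partial(\Gamma,\Pc)$, then every limit of $\gamma_n/\norm{\gamma_n}$ has image $\xi^1(x)$ and kernel $\xi^{d-1}(y)$.
\item There are $c,C>0$ such that $\Delta(\gamma)\geqslant c\,d_{GM}(1,\gamma)-C$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Proposition~12.2]{ZZ2}}]\label{lem: pingpong}
Let $P<\SL(d,\Kb)$ be a finitely generated, discrete, unipotent, $\Psf_k$-divergent group with a single limit flag. Let $g$ be $\Psf_k$-biproximal, with attracting and repelling flags transverse to that flag. Then, for some finite index subgroup $P'<P$ and some $N\geqslant1$, the group $\langle g^N,P'\rangle$ is the free product $\langle g^N\rangle*P'$ and is $\Psf_k$-Anosov relative to $\{P'\}$.
\end{lemma}

\section{Constructing the examples}\label{sec: example}

Following Wang \cite{W1}, who was inspired by Cooper \cite{Coo}, we let translations act on the span of a polynomial and its derivatives. Divergence then amounts to H\"ormander's condition for hypoellipticity: all derivatives are negligible compared with the polynomial. So we look for a hypoelliptic polynomial that is not semi-elliptic and has few independent derivatives.

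\begin{proposition}\label{prop: example}
There is a discrete unipotent group $P\cong\Zb^3$ in $\SL(11,\Rb)$ that is $\Psf_1$-divergent, has a single limit flag, and is not almost ultrametric.
\end{proposition}

\begin{proof}
Let
\[f(x,y,z)=(x^2-z)^2+(y^3-z)^2+y^5.\]
Then $f_x=4x(x^2-z)$, $f_y=6y^2(y^3-z)+5y^4$, $f_{yy}=30y^4-12yz+20y^3$ and $f_{xy}=0$. The span $V$ of
\[1,\ y,\ x,\ y^2,\ x^2,\ y^3,\ z,\ f_{yy},\ f_x,\ f_y,\ f\]
has dimension $11$. Differentiation maps $V$ into the span $V'$ of the first ten elements. Let $T_v$ be the matrix in this basis of translation by $v\in\Rb^3$. It is unipotent, its $(1,11)$-entry is $f(v)$, and each other entry is the value at $v$ of a fixed element of $V'$. We set $P=\{T_v:v\in\Zb^3\}$.

Put $\rho=\max\{\abs x^{1/3},\abs y^{1/2},\abs z^{1/6}\}$ and $Q=(x^2-z)^2+(y^3-z)^2$. We claim that $f\gtrsim Q+\rho^{10}$ for large $\rho$. This is clear if $Q\geqslant\rho^{12}/100$, since $\abs{y^5}\leqslant\rho^{10}$. Otherwise the numbers $x^2,y^3,z$ differ by at most $\rho^6/5$. One of them has absolute value $\rho^6$ and $x^2\geqslant0$, so $y^3\geqslant\frac45\rho^6$. The claim follows.

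The first nine basis elements are $O(\rho^9)$, and $f_y=O(\rho^4Q^{1/2}+\rho^8)$. All ten are therefore $o(f)$, and $T_v/f(v)$ tends to the elementary matrix $E_{1,11}$ as $v\to\infty$. Hence $P$ is discrete and $\Psf_1$-divergent, with the single limit flag $(\Rb\cdot1,V')$. Moreover $D(T_v)\asymp f(v)f(-v)$ for large $v$. For $v=(n^3,n^2,n^6)$ we have
\[f(v)=n^{10},\qquad f(-v)\sim4n^{12},\qquad f(2v)\sim40n^{12},\qquad f(-2v)\sim72n^{12}.\]
Thus $D(T_v^2)/D(T_v)\asymp n^2$ is unbounded.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm: dimension}]
Let $P$ be the group of Proposition~\ref{prop: example} if $\Kb=\Rb$. If $\Kb=\Cb$, let $P\cong\Zb^2$ be the group of \cite{W1}, which has the same properties in $\SL(5,\Cb)$. Adding an identity block preserves these properties, so we may place $P$ in any larger dimension.

Fix a nonzero $X$ in the Lie algebra of the Zariski closure of $P$. In a generic basis, all off-diagonal entries of $X$ are nonzero. Let $g$ be a generic diagonal matrix in this basis. Then Lemma~\ref{lem: pingpong} applies, and $\Gamma=\langle g^N\rangle*P'$ is relatively $\Psf_1$-Anosov. Since $P'$ is not almost ultrametric, $\Gamma$ is not relatively $\Psf_1$-Morse by the implication (1)$\Rightarrow$(3) of Theorem~\ref{thm: characterization}.

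The Lie algebra of the real Zariski closure of $\Gamma$ contains $X$ and all traceless diagonal matrices. The root spaces are pairwise non-isomorphic irreducible real modules of the diagonal group, so it contains each of them. Hence $\Gamma$ is Zariski dense.
\end{proof}

\section{Almost ultrametric peripheral subgroups are semi-elliptic}\label{sec: algebra}

Let $\Gamma<\SL(d,\Kb)$ be relatively $\Psf_1$-Anosov. Let $P$ be a peripheral subgroup with fixed point $\eta_P$, and put $\ell_P=\xi^1(\eta_P)$ and $W_P=\xi^{d-1}(\eta_P)$. Fix a matrix $E$ with image $\ell_P$ and kernel $W_P$. The group $L\ltimes U$ preserves $\ell_P$ and $W_P$, so $\uf E=E\uf=0$. Choose a vector $v_0$ and a linear form $\lambda$ with $\lambda(Ev_0)=1$, and put $\phi(A)=\lambda(Av_0)$. Lemma~\ref{lem: ZZ}(1) and the cocompactness of $P$ give
\begin{equation}\label{eq: divergent}
u=\phi(u)E+o(\norm u)\qquad\text{as }u\to\infty\text{ in }U.
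\end{equation}
In particular, $X^{k(X)}$ is a nonzero multiple of $E$ for every $X\in\uf\setminus\{0\}$.

\begin{lemma}\label{lem: fourpoint}
If the scalar Cartan metric is Gromov hyperbolic, then $P$ is almost ultrametric.
\end{lemma}

\begin{proof}
Let $p_n\to\infty$ in $P$. Every limit of $p_n^{\pm1}/\norm{p_n^{\pm1}}$ is a multiple of $E$, and $P$ acts on $\ell_P$ and $\Kb^d/W_P$ by scalars of modulus one. Hence $D(p^{-1}p_n)/D(p_n)\to1$ for every $p\in P$. Apply the four point condition to $1,p,pq,p_n$ and let $n\to\infty$.
\end{proof}

A \emph{weighted family} is a finite family of elements $X_i\in\uf$ with weights $w_i>0$. A \emph{word} is a product $X_{i_1}\cdots X_{i_j}$, and its weight is $w_{i_1}+\dots+w_{i_j}$. The empty word is the identity and has weight $0$. Words of length at least $d$ vanish by Engel's theorem. The family is \emph{admissible} if all words of weight greater than $1$ vanish.

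\begin{lemma}\label{lem: admissible}
A weighted family is admissible if and only if, for each $j$, the products $e^{t_1X_{i_1}}\cdots e^{t_jX_{i_j}}$ with $\abs{t_a}\leqslant R^{w_{i_a}}$ have norm $O(R)$ as $R\to\infty$. In this case every word of weight $1$ lies in $\Kb E$.
\end{lemma}

\begin{proof}
For an admissible family, expand the exponentials. Conversely, the product is a polynomial in $t$ of bounded degree, in which the coefficient of $t_1\cdots t_j$ is the word $X_{i_1}\cdots X_{i_j}$. If this word has weight $s$, then $R^s$ times its norm is at most a constant times the supremum of the polynomial on the box. So the word vanishes if $s>1$. By \eqref{eq: divergent} the products are $o(R)$ modulo $\Kb E$, and the same argument gives the last assertion.
\end{proof}

The \emph{principal part} of an admissible family is the polynomial $F$ defined by
\[\lim_{R\to\infty}R^{-1}\exp\Big(\sum_iR^{w_i}t_iX_i\Big)=F(t)E.\]
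The convergence is locally uniform in $t$. Suppose that the family is a basis of $\uf$ and that $F$ vanishes only at $0$. Then
\begin{equation}\label{eq: norm}
\Big\|\exp\sum_it_iX_i\Big\|\asymp N(t):=\max\{1,\abs{t_1}^{1/w_1},\dots,\abs{t_n}^{1/w_n}\},
\end{equation}
and restricting this estimate to lines gives
\begin{equation}\label{eq: degree}
k\Big(\sum_it_iX_i\Big)=\max\{1/w_i:t_i\neq0\}.
\end{equation}
So $P$ is semi-elliptic if and only if $\uf$ has an admissible weighted basis whose principal part vanishes only at $0$.

\begin{proposition}\label{prop: elliptic}
$P$ is almost ultrametric if and only if it is semi-elliptic.
\end{proposition}

\begin{proof}
If $P$ is semi-elliptic, then \eqref{eq: norm} and (E1) give $\norm{u^{-1}}\asymp\norm u$ and $\norm{uv}\lesssim\max\{\norm u,\norm v\}$ on $U$. So $U$ and $P$ are almost ultrametric.

Conversely, suppose that $P$, and hence $U$, is almost ultrametric. Put $M(X)=\max_{0\leqslant j<d}\norm{X^j}$, so that $\norm{e^{\pm X}}\lesssim M(X)$. We first prove the reverse inequality. By polynomial interpolation there is $c>0$ such that, for each $X$ and each sign, $\norm{e^{\pm jX}}<cM(X)$ for at most $d-1$ of the integers $1\leqslant j\leqslant2d-1$. For one of these integers we therefore have
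\[c^2M(X)^2\leqslant D(e^{jX})\lesssim D(e^X)\lesssim\norm{e^X}M(X).\]
Thus $\norm{e^{\pm X}}\asymp M(X)$, and consequently $\norm{uv}\lesssim\max\{\norm u,\norm v\}$ on $U$.

Let $Y_1,\dots,Y_j\in\uf$ with $j<d$. The product $e^{t_1Y_1}\cdots e^{t_jY_j}$ has norm $\lesssim\max_iM(Y_i)$ when all $\abs{t_i}\leqslant1$. Taking the coefficient of $t_1\cdots t_j$ gives
\begin{equation}\label{eq: words}
\norm{Y_1\cdots Y_j}\lesssim\max_iM(Y_i).
\end{equation}
Replacing $Y_i$ by $R^{1/k(Y_i)}Y_i$ and letting $R\to\infty$, we see that every basis of $\uf$ satisfies (E1). Expanding $(X+Y)^j$, we also get from \eqref{eq: words} that
\begin{equation}\label{eq: subadditive}
M(X+Y)\lesssim\max\{M(X),M(Y)\}.
\end{equation}
Hence $\uf_k=\{X:X^{k+1}=0\}=\{X:M(tX)=O(t^k)\text{ as }t\to\infty\}$ is a linear subspace. Let $\vf_k$ be a complement of $\uf_{k-1}$ in $\uf_k$. By compactness of the unit sphere, $\norm{X^k}\asymp\norm X^k$ and $M(X)\asymp1+\norm X^k$ on $\vf_k$.

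Let $X=X'+X''$ with $X'\in\vf_k$ and $X''\in\uf_{k-1}$. By \eqref{eq: subadditive},
\[M(tX')\lesssim\max\{M(tX),M(tX'')\}.\]
Dividing by $t^k$ and letting $t\to\infty$ gives $\norm{X'^k}\lesssim\norm{X^k}$. So $M(X')\lesssim M(X)$, and then also $M(X'')\lesssim M(X)$. By induction on $k$, the component $X_{(k)}\in\vf_k$ of any $X\in\uf$ satisfies $\norm{X_{(k)}}^k\lesssim M(X)\asymp\norm{e^X}$. A union of bases of the spaces $\vf_k$ therefore satisfies (E2).
\end{proof}

\begin{proposition}\label{prop: grading}
If $P$ is semi-elliptic, then it has a grading.
\end{proposition}

\begin{proof}
Give every nonzero $X\in\uf$ the weight $1/k(X)$, and consider words in all these elements. By \eqref{eq: degree} and Lemma~\ref{lem: admissible}, words of weight greater than $1$ vanish and words of weight $1$ lie in $\Kb E$. Some word of weight $1$ is nonzero. For $v\in\Kb^d\setminus\{0\}$ define
\begin{align*}
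\mu(v)&=\max\{s: v\text{ lies in the span of the images of the words of weight}\geqslant s\},\\
\mu'(v)&=1-\max\{s:\text{some word of weight $s$ does not annihilate }v\}.
\end{align*}
Both functions take values in $[0,1]$. Their superlevel sets form two filtrations of $\Kb^d$, which are $P$-invariant because $P$ normalizes $\uf$. An element $X\in\uf$ raises each filtration by at least $1/k(X)$. Moreover, $\mu(v)=1$ exactly when $v\in\ell_P$, and then $\mu'(v)=1$. Similarly, $\mu'(v)=0$ exactly when $v\notin W_P$, and then $\mu(v)=0$.

Choose a basis adapted to both filtrations. Let $H$ be diagonal in this basis, with entries $(\mu+\mu')/2$. Its extreme eigenvalues $1$ and $0$ are simple. A matrix that raises both filtrations by at least $w\geqslant0$ raises the filtration of $H$ by at least $w$. So the traceless part of $H$ is a grading.
\end{proof}

\section{Gradings give Morse embeddings}\label{sec: morse}

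\begin{proposition}\label{prop: embedding}
Let $\Gamma$ be relatively $\Psf_1$-Anosov. Suppose that each $P\in\Pc$ is semi-elliptic and has a grading $H_P$. Then some graph $\Yc$ is a Gromov model of $(\Gamma,\Pc)$ and has an equivariant $\Psf_1$-Morse quasi-isometric embedding into $\Xc$ that sends vertices into $\Gamma o\cup\bigcup_P\Gamma\exp(\Rb H_P)o$ and edges to geodesic segments.
\end{proposition}

We assume $\Pc\neq\emptyset$, since otherwise $\Gamma$ is Anosov. The graph $\Yc$ is a variant of the Groves--Manning space \cite{GM}. Start from a Cayley graph of $\Gamma$ whose generating set contains generators of each $P\in\Pc$. Add vertices $(\gamma,P,n)$ for $\gamma\in\Gamma$, $P\in\Pc$ and integers $n\geqslant1$, and write $(\gamma,P,0)=\gamma$. We call $n$ the \emph{depth}. Join $(\gamma,P,n-1)$ to $(\gamma,P,n)$ by a vertical edge. Join $(\gamma,P,n)$ to $(\gamma p,P,n)$ by a horizontal edge when $n\geqslant1$, $p\in P\setminus\{1\}$ and $\norm{p^{\pm1}}\leqslant e^n$. The graph is locally finite and $\Gamma$ acts on it properly discontinuously. Put
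\[a^P_t=\exp(tH_P),\qquad\psi(\gamma,P,n)=\gamma a_n^Po,\]
and extend $\psi$ geodesically to the edges.

We first work in one cusp. Fix $P$, write $a_t=a_t^P$, and compute in an eigenbasis of $H_P$ ordered by decreasing eigenvalues. This changes norms by bounded factors. Since $X^{k(X)}$ raises the filtration by at least $1$, the matrix $E$ is a multiple of $E_{1d}$. For $u=\exp\sum t_iX_i$ put $\tau(u)=\log N(t)$, with $N$ as in \eqref{eq: norm}. The definition of a grading gives $\norm{a_{-r}X_ia_r}\lesssim e^{-w_ir}$ for $r\geqslant0$. Also $L$ preserves the filtration, as it lies in the Zariski closure of $P$. Therefore
\begin{equation}\label{eq: bounded}
\{a_{-r}ua_r:u\in U,\ r\geqslant\tau(u)\}\quad\text{and}\quad\{a_{-r}la_r:l\in L,\ r\geqslant0\}\quad\text{are bounded.}
\end{equation}
Together with \eqref{eq: norm}, this shows that $\psi$ is Lipschitz.

\begin{lemma}\label{lem: cusp}
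There are $c,C>0$ such that, for all $p\in P$ and all integers $s,t\geqslant0$,
\[\Delta(a_{-s}pa_t)\geqslant c\,d_{\Yc}\big((1,P,s),(p,P,t)\big)-C.\]
As $(p,t)$ leaves every finite set, every limit of $pa_t/\norm{pa_t}$ has image $\ell_P$, and every limit of $a_{-t}p/\norm{a_{-t}p}$ has kernel $W_P$.
\end{lemma}

\begin{proof}
Write $p=ul$ with $u\in U$ and $l\in L$, and put $r=\max\{s,t,\tau(u)\}$. By \eqref{eq: norm}, the distance in the statement is at most $(r-s)+(r-t)+O(1)$. So we may assume that $r$ is large. By \eqref{eq: bounded}, up to a bounded factor on the right, $a_{-s}pa_t$ equals
\[A=a_{r-s}\,u'\,a_{t-r},\qquad\text{where }u'=a_{-r}ua_r\text{ is bounded.}\]
We claim that
\begin{equation}\label{eq: gap}
\Delta(A)\geqslant(r-s)(h_1-h_2)+(r-t)(h_{d-1}-h_d)-O(1).
\end{equation}
This is clear if $r=s$ or $r=t$. Otherwise $r=\tau(u)$, and \eqref{eq: divergent} and \eqref{eq: norm} give $\abs{u'_{1d}}=e^{-r}\abs{u_{1d}}\asymp1$. Then
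\[\norm A\asymp\abs{A_{1d}}\asymp e^{(r-s)h_1-(r-t)h_d},\qquad\norm{\wedge^2A}\lesssim e^{(r-s)(h_1+h_2)-(r-t)(h_{d-1}+h_d)}.\]
Since $e^{\Delta(A)}=\norm A^2/\norm{\wedge^2A}$, we obtain \eqref{eq: gap}, and with it the inequality of the lemma.

If $s=0$ and $r\to\infty$, then in both cases $r=t$ and $r=\tau(u)$ the rows of $A$ other than the first are $o(\norm A)$. This proves the assertion on images. The assertion on kernels is proved in the same way, by writing $p=lu$ and considering the last column.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: embedding}]
We first compare $\Yc$ with the Groves--Manning space. By Proposition~\ref{prop: elliptic} and its proof, $\norm{pq}\lesssim\max\{\norm p,\norm q\}$ on $P$. So the elements of $P$ of word length at most $2^n$ have norm at most $e^{Kn}$, for some integer $K$ and all $n\geqslant1$. Multiplying depths by $K$ therefore defines a Lipschitz map from the Groves--Manning space to $\Yc$. By Lemma~\ref{lem: ZZ}(2), after changing the constants,
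\begin{equation}\label{eq: orbit}
\Delta(\gamma)\geqslant c\,d_{\Yc}(1,\gamma)-C\qquad(\gamma\in\Gamma).
\end{equation}

To apply Lemma~\ref{lem: morse}, it suffices by equivariance to show that
\begin{equation}\label{eq: global}
\Delta(a^P_{-s}\,\gamma\,a_t^Q)\geqslant c\,d_{\Yc}\big((1,P,s),(\gamma,Q,t)\big)-C
\end{equation}
for all $P,Q\in\Pc$, $\gamma\in\Gamma$ and integers $s,t\geqslant0$. If $\gamma\eta_Q=\eta_P$, then $P=Q$ and $\gamma\in P$, and Lemma~\ref{lem: cusp} applies. Otherwise write $\gamma=pgq$, where $p\in P$, $q\in Q$, and $g$ minimizes $d_{GM}(1,\cdot)$ on $P\gamma Q$. Put $A=a^P_{-s}p$ and $B=qa_t^Q$. We claim that
\begin{equation}\label{eq: product}
\norm{AgB}\gtrsim\norm A\norm g\norm B.
\end{equation}

Suppose not. Then along a sequence, with $P$ and $Q$ fixed, the three normalized factors converge to matrices with $A_\infty g_\infty B_\infty=0$. By Lemma~\ref{lem: cusp}, the kernel of $A_\infty$ is $0$ or $W_P$, and the image of $B_\infty$ is $\Kb^d$ or $\ell_Q$. So $g_\infty\ell_Q\subset W_P$. If $g$ is constant along a subsequence, this contradicts transversality, because $g\eta_Q\neq\eta_P$.

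Otherwise we may assume that $g\to x$ and $g^{-1}\to y$ with $x,y\in\partial(\Gamma,\Pc)$. A Groves--Manning geodesic from $1$ to $g$ cannot enter the horoball over $P$. Indeed, it would leave this horoball at some $p'\in P\setminus\{1\}$, and $p'^{-1}g$ would be shorter than $g$. Every geodesic ray towards $\eta_P$ does enter this horoball, so $x\neq\eta_P$. In the same way $y\neq\eta_Q$. By Lemma~\ref{lem: ZZ}(1) and transversality, $g_\infty\ell_Q=\xi^1(x)\not\subset W_P$. This contradiction proves \eqref{eq: product}.

Since $\norm{\wedge^2\,\cdot\,}$ is submultiplicative, \eqref{eq: product} gives
\[\Delta(AgB)\geqslant\Delta(A)+\Delta(g)+\Delta(B)-O(1).\]
Now \eqref{eq: global} follows from Lemma~\ref{lem: cusp}, \eqref{eq: orbit} and the triangle inequality. By Lemma~\ref{lem: morse}, $\Yc$ is Gromov hyperbolic and $\psi$ is Morse.

It remains to check that $\Yc$ is a Gromov model. Vertical rays are geodesics. Any two of them over the same coset $\gamma P$ are eventually adjacent, so they have a common endpoint. Up to a bounded error, the Busemann function of this endpoint equals minus the depth in the cusp over $\gamma P$, and it is bounded below outside that cusp. Hence, for large $n_0$, the parts of the cusps of depth greater than $n_0$ form an invariant family of disjoint horoballs. Their stabilizers are the groups $\gamma P\gamma^{-1}$, and $\Gamma$ acts cocompactly on their complement. Finally, each ray $(1,P,\cdot)$ lies in a bounded neighborhood of a geodesic line joining its endpoint to the endpoint of another cusp. By equivariance, $\Yc$ is taut.
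\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: characterization}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem~D]{RW}, applied to the linear form $\log(\sigma_1/\sigma_d)$. Lemma~\ref{lem: fourpoint} gives (2)$\Rightarrow$(3), and Proposition~\ref{prop: elliptic} gives (3)$\Rightarrow$(4). Propositions~\ref{prop: grading} and~\ref{prop: embedding} give (4)$\Rightarrow$(1).
\end{proof}

\section{Peripheral subgroups in low dimensions are semi-elliptic}\label{sec: low}

We keep the notation of Section~\ref{sec: algebra}. By Theorem~\ref{thm: characterization}, Propositions~\ref{prop: complex} and~\ref{prop: real} below complete the proof of Theorem~\ref{thm: dimension}. Let $m\leqslant d-1$ be the largest length of a nonzero product of elements of $\uf$. Any family with all weights equal to $1/m$ is admissible.

\subsection*{The complex case}

\begin{proposition}\label{prop: complex}
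If $\Kb=\Cb$ and $d\leqslant4$, then $P$ is semi-elliptic.
\end{proposition}

\begin{proof}
Let $\uf_1=\{X\in\uf:X^2=0\}=\uf\cap\Cb E$. We claim that $k(X)=m$ for all $X\notin\uf_1$. This is clear if $m\leqslant2$, so let $m=3$ and $d=4$. Make $\uf$ strictly upper triangular. None of the three superdiagonal entries vanishes identically on $\uf$, so all three are nonzero for some $Y\in\uf$, and $\Cb E=\Cb E_{14}$. For any $X\in\uf$ we have $[X,Y]^2=0$, hence $[X,Y]\in\Cb E_{14}$. This forces the superdiagonal of $X$ to be a multiple of that of $Y$. So either $k(X)=3$ or $X^2=0$, as claimed.

Give weight $1$ to a basis of $\uf_1$, and weight $1/m$ to a basis of a complement. This basis is admissible. Suppose that its principal part vanishes at $Z+X\neq0$, with $Z\in\uf_1$ and $X$ in the complement. Then $X\neq0$ and $Z+X^m/m!=0$. Therefore
\[t^{1-m}\exp(t^mZ+tX)\longrightarrow\frac{X^{m-1}}{(m-1)!}\notin\Cb E\qquad\text{as }t\to\infty,\]
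which contradicts \eqref{eq: divergent}.
\end{proof}

\subsection*{The real case}

Let $\Kb=\Rb$. If $\dim\uf=1$, then $P$ is clearly semi-elliptic, so we assume $\dim\uf\geqslant2$. Then $U$ is connected at infinity. By \eqref{eq: divergent}, after changing the signs of $E$ and $\phi$ if necessary,
\begin{equation}\label{eq: positive}
\phi(u)\to+\infty\qquad\text{as }u\to\infty\text{ in }U.
\end{equation}
It follows that all principal parts are nonnegative, that every $k(X)$ is even, and that $\phi(X^{k(X)})>0$. Also $m$ is even. Indeed, if $X_1\cdots X_m\neq0$, then $\lim R^{-m}\phi(e^{Rt_1X_1}\cdots e^{Rt_mX_m})$ is a nonzero nonnegative form of degree $m$.

\begin{lemma}\label{lem: center}
The set $\uf_2=\{X\in\uf:X^3=0\}$ is a linear subspace of the center of $\uf$. An admissible family stays admissible when elements of $\uf_2$ are added with weight $1/2$.
\end{lemma}

\begin{proof}
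Let $X\in\uf_2$ and $Y\in\uf$. Since $X^2\in\Rb E$, we have $(e^{sY}Xe^{-sY})^2=X^2$ for all $s$. If $[Y,X]\neq0$, then the leading coefficient of the polynomial $s\mapsto e^{sY}Xe^{-sY}$ is a nonzero element of $\uf$ with square zero. This is impossible, because $k$ is even. So $X$ is central. For $X,Y\in\uf_2$ we have $X^2Y=XY^2=0$, so $X+Y\in\uf_2$.

For the second assertion we use Lemma~\ref{lem: admissible}. A product of exponentials in the enlarged family has the form $e^Zu$, with $Z\in\uf_2$, $\norm Z=O(R^{1/2})$ and $\norm u=O(R)$. As $Z^2u=Z^2$,
\[\phi(e^Zu)+\phi(e^{-Z}u)=2\phi(u)+\phi(Z^2)=O(R).\]
Both terms on the left are bounded below by \eqref{eq: positive}. So $\phi(e^Zu)=O(R)$, and $\norm{e^Zu}=O(R)$ by \eqref{eq: divergent}.
\end{proof}

\begin{lemma}\label{lem: twoweights}
If $k(X)=m$ for all $X\notin\uf_2$, then $P$ is semi-elliptic.
\end{lemma}

\begin{proof}
Give weight $1/2$ to a basis of $\uf_2$, and weight $1/m$ to a basis of a complement. This basis is admissible by Lemma~\ref{lem: center}. Suppose that its principal part vanishes at $Z+X\neq0$, with $Z\in\uf_2$ and $X$ in the complement. Then $Z$ and $X$ are both nonzero, and $m\geqslant4$. Completing the square, we write
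\[f(z,x):=\phi(e^{zZ+xX})=\alpha\,(z+b(x))^2+g(x),\]
where $\alpha>0$, $\deg b\leqslant m/2$ and $\deg g\leqslant m$. By \eqref{eq: positive}, $g$ is bounded below. The vanishing of the principal part thus forces $\deg b=m/2$ and $\deg g<m$, and hence $\deg g\leqslant m-2$. On the curve $z=-b(x)$, as $x\to\infty$, we get
\[f=O(x^{m-2}),\qquad\partial_x^2f=2\alpha\,b'(x)^2+g''(x)\asymp x^{m-2}.\]
But $\partial_x^2f=\phi(X^2e^{zZ+xX})=o(f)$ by \eqref{eq: divergent}, a contradiction.
\end{proof}

To bound $d$ from below we use the following count. Given an admissible family, let $r_s$ be the rank of the matrix $(\phi(ab))$, where $a$ runs over the words of weight $s$ and $b$ over the words of weight $1-s$. Then
\begin{equation}\label{eq: rank}
\sum_{0\leqslant s\leqslant1}r_s\leqslant d.
\end{equation}
Indeed, the matrix $(\phi(ab))=(\lambda(abv_0))$ over all pairs of words has rank at most $d$. By admissibility it is block triangular, with the matrices above as diagonal blocks. Note that $r_s\geqslant1$ whenever $s$ is the weight of an initial segment of a nonzero word of weight $1$.

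\begin{lemma}\label{lem: commutator}
If $d\leqslant10$, then $[\uf,\uf]\subset\uf_2$.
\end{lemma}

\begin{proof}
Suppose that $Z=[X,Y]\notin\uf_2$. Then $Z^4\neq0$, so $m=8$. Give $X$ and $Y$ the weight $1/8$. Then $\phi(Z^4)\neq0$, and $r_{j/8}\geqslant1$ for $0\leqslant j\leqslant8$. The elements $[X,Z]$ and $[Y,Z]$ have cube zero, so by Lemma~\ref{lem: center} they can be added with weight $1/2$. A product of one of them with five letters $X,Y$ then has weight $9/8$ and vanishes. So $Z$ may be treated as central in all words of length $8$ in $X,Y$.

Suppose that $r_{7/8}=1$. After changing the basis of $\Rb X+\Rb Y$, we may assume that $\phi(aY)=0$ for all words $a$ of length $7$. Moving $Y$ to the right, we find
\[\phi(Z^3\cdot Z)\neq0,\qquad\phi(Z^2Y^2\cdot Z)=0,\qquad\phi(Z^2Y^2\cdot X^2)=2\phi(Z^4)\neq0.\]
Hence $r_{6/8}\geqslant2$. So one of $r_{6/8},r_{7/8}$ is at least $2$. Reading words backwards, one of $r_{1/8},r_{2/8}$ is at least $2$. Then \eqref{eq: rank} gives $d\geqslant11$.
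\end{proof}

\begin{proposition}\label{prop: real}
If $\Kb=\Rb$ and $d\leqslant10$, then $P$ is semi-elliptic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: twoweights}, we may assume that some $X\in\uf$ satisfies $4\leqslant k(X)<m$. So $m\in\{6,8\}$. We use repeatedly the following consequence of Lemmas~\ref{lem: center} and~\ref{lem: commutator}: in an admissible family, two adjacent letters whose weights add up to less than $1/2$ can be exchanged in any word of weight $1$. Indeed, their commutator may be given the weight $1/2$.

\emph{Step 1: words of length $m$.} Give a basis of $\uf$ the weights $1/m$. The nonzero multilinear form $\phi(X_1\cdots X_m)$ is symmetric, so we can choose $Y$ with $\phi(Y^m)=1$. Since $2m>d$, \eqref{eq: rank} shows that $r_{j/m}=1$ for some $0<j<m$. This means that
\[\phi(ab)=\phi(aY^{m-j})\,\phi(Y^jb)\]
for all products $a,b$ of lengths $j,m-j$. By symmetry, and induction on the number of letters different from $Y$, we get
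\[\phi(X_1\cdots X_m)=\nu(X_1)\cdots\nu(X_m),\qquad\text{where }\nu(X')=\phi(X'Y^{m-1}).\]
So the nonzero elements with $k<m$ are those of the hyperplane $\ker\nu$.

\emph{Step 2: the weight of $X$.} Give $Y$ the weight $1/m$, and give $X$ the largest weight $w$ for which this pair is admissible. Then $w\leqslant1/k(X)\leqslant1/4$, and some nonzero word of weight $1$ contains $X$. Since $w+1/m<1/2$, the order of the letters in a word of weight $1$ is irrelevant. The principal part is thus
\[F(x,y)=\sum_{aw+b/m=1}\phi(X^aY^b)\frac{x^ay^b}{a!\,b!},\]
and $r_s=r_{1-s}$ is the dimension of the span of the derivatives of $F$ of weight $s$.

Let $x^ay^b$ be the monomial of $F$ with the largest $a$. Then $a>0$, and $a,b$ are even because $F\geqslant0$. The derivatives $\partial_x^i\partial_y^jF$ with $i\leqslant a$ and $j\leqslant b$ have distinct leading monomials, so $(a+1)(b+1)\leqslant10$. If $b>0$, then $a=b=2$, and $1=2w+2/m\leqslant1/2+1/3$, which is absurd. So $b=0$, and it follows that $a=k(X)$ and $w=1/k(X)$.

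\emph{Step 3: the three cases.} We have $r_s\geqslant1$ whenever $s\in[0,1]$ is a multiple of $1/k(X)$ or of $1/m$. If $(k(X),m)=(6,8)$, there are $13$ such values, contradicting \eqref{eq: rank}.

If $(k(X),m)=(4,8)$, there are $9$ such values. Since $r_{1/4}=r_{3/4}$, \eqref{eq: rank} forces $r_{1/4}=1$. So $\partial_xF=c\,\partial_y^2F$ for some $c\neq0$, and $8!\,F=e^{cx\partial_y^2}y^8$. But then
\[8!\,F(-1/c,1)=1-56+840-3360+1680<0,\]
a contradiction.

Therefore $(k(X),m)=(4,6)$, and again there are $9$ such values. After rescaling $X$ and $Y$ we have $F=x^4+cx^2y^3+y^6$, where $\abs c\leqslant2$ because $F\geqslant0$. The pairing on $X^2,Y^3$ has determinant $24\cdot720-144c^2>0$, so $r_{1/2}=2$. This brings the count in \eqref{eq: rank} to $10$. If $c\neq0$, we would also have $r_{5/12}\geqslant1$. Hence $F=x^4+y^6$.

\emph{Step 4: $X$ and $Y$ span $\uf$.} Suppose that $Z\in\uf_2$ is nonzero, and add it to the family with weight $1/2$. After rescaling $Z$, the principal part becomes
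\[x^4+y^6+z^2+2z(\alpha x^2+\beta y^3)=(x^2+\alpha z)^2+(y^3+\beta z)^2+(1-\alpha^2-\beta^2)z^2.\]
We may choose $z\neq0$ with $\alpha z\leqslant0$ and make both squares vanish, so $\alpha^2+\beta^2\leqslant1$. The pairing on $X^2,Y^3,Z$ has determinant
\[\det\begin{pmatrix}24&0&4\alpha\\0&720&12\beta\\4\alpha&12\beta&2\end{pmatrix}=24\cdot720\Big(2-\frac23\alpha^2-\frac15\beta^2\Big)>0.\]
So $r_{1/2}=3$, and \eqref{eq: rank} gives $d\geqslant11$. We conclude that $\uf_2=0$, and $\uf$ is abelian by Lemma~\ref{lem: commutator}.

Every nonzero $X'\in\ker\nu$ now has $k(X')=4$, and Step 2 applies to it. By polarization, a basis of $\ker\nu$ with weights $1/4$, together with $Y$, is admissible. Since $\phi(X'^3\cdot X')\neq0$ for all these $X'$, this family has $r_{3/4}\geqslant\dim\ker\nu$. The count in \eqref{eq: rank} has already reached $10$ with $r_{3/4}=1$, so $\dim\ker\nu=1$. Thus $X,Y$ is an admissible basis of $\uf$, and its principal part $x^4+y^6$ vanishes only at $0$.
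\end{proof}

\section{Other flag manifolds}\label{sec: general}

The kernel of $\Phi$ is finite and plays no role, so we identify $G$ with $\Phi(G)$ and write $\gf$ for its Lie algebra. The orbit $Go\subset\Xc$ is a totally geodesic copy of the symmetric space of $G$. By \eqref{eq: plucker} and Lemma~\ref{lem: morse}, the $\theta$-Morse quasi-isometric embeddings into $Go$ are exactly the $\Psf_1$-Morse quasi-isometric embeddings into $\Xc$ with values in $Go$.

\begin{proof}[Proof of Theorem~\ref{thm: general}]
If the peripheral subgroups are semi-elliptic and have gradings in $\gf$, then the embedding of Proposition~\ref{prop: embedding} takes values in $Go$.

Conversely, let $\psi:\Yc\to Go$ be an equivariant Morse embedding of a Gromov model, and let $P$ be a peripheral subgroup. Let $r$ be a geodesic ray from a point $y_0$ to the fixed point of $P$. Write $\psi(r(t))=g_to$, where $\log g_t\in\gf$ is symmetric. For $p\in P$ put $t_p=\frac12d_{\Yc}(y_0,py_0)$. The group $P$ preserves the horofunctions at its fixed point up to a uniform error. By thinness of triangles, $r(t_p)$ is therefore uniformly close to a geodesic from $y_0$ to $py_0$, and $r(t)$ is uniformly close to $pr(t)$ for $t\geqslant t_p$. So $g_t^{-1}pg_t$ is uniformly bounded for $t\geqslant t_p$. Now \eqref{eq: additive} and Lemma~\ref{lem: morse} give
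\[\norm p\asymp\norm{g_{t_p}}\norm{g_{t_p}^{-1}p}\asymp D(g_{t_p}),\qquad D(g_{t'})\gtrsim e^{c(t'-t)}D(g_t)\quad(t'\geqslant t).\]
In particular, $\norm p\lesssim D(g_t)$ implies $t_p\leqslant t+O(1)$.

The function $\log D(g_t)$ is coarsely Lipschitz and unbounded. So for each $R\geqslant1$ we can choose $b_R$ among the $g_t$ with $D(b_R)\asymp R$. Then $\Delta(b_R^{\pm1})\geqslant c'\log R-O(1)$ for some $c'>0$, and for every $K$,
\begin{equation}\label{eq: conjugate}
\sup\{\norm{b_R^{-1}pb_R}:R\geqslant1,\ p\in P,\ \norm p\leqslant KR\}<\infty.
\end{equation}
Taking $R=\max\{\norm p,\norm q\}$ shows that $\norm{p^{-1}}$ and $\norm{pq}$ are $O(R)$. So $P$ is almost ultrametric, and it is semi-elliptic by Proposition~\ref{prop: elliptic}.

By \eqref{eq: conjugate}, $A\mapsto\sup_R\norm{b_R^{-1}Ab_R}$ is a finite norm on the real linear span of $P$. This span contains $L\ltimes U$, so the norm is bounded on compact subsets of $L\ltimes U$. By cocompactness, \eqref{eq: conjugate} also holds with $U$ in place of $P$. Applying it to $\exp(R^{1/k(X)}X)$ and taking logarithms, we get
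\begin{equation}\label{eq: decay}
\norm{b_R^{-1}Xb_R}=O(R^{-1/k(X)})\qquad(X\in\uf\setminus\{0\}).
\end{equation}

Pass to a sequence $R\to\infty$ along which $(\log b_R)/\log R$ converges to some $H\in\gf$, and ordered orthonormal eigenbases of $b_R$ converge to an eigenbasis of $H$. The extreme eigenvalues of $H$ are simple and differ by $1$. If the $(i,j)$-entry of a matrix $A$ in the limit basis is nonzero, then $\norm{b_R^{-1}Ab_R}\geqslant R^{h_j-h_i-o(1)}$. So \eqref{eq: conjugate} and \eqref{eq: decay} show that $H$ is a grading of $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: cyclic}]
If $P$ is virtually cyclic, then $\uf=\Rb X$ for some $X\in\gf$, and $P$ is semi-elliptic. Let $H_0\in\gf$ be the semisimple element of a Jacobson--Morozov triple, with $[H_0,X]=2X$. Its extreme eigenvalues are $\pm k(X)$, and they are simple because $X^{k(X)}$ has rank one. Its filtration is the weight filtration of $X$. This depends only on the line $\Rb X$, so it is $P$-invariant. Hence $H_0/2k(X)$ is a grading, and Theorem~\ref{thm: general} applies.

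Now let $\Gamma<\SL(d,\Rb)$ be relatively Borel Anosov, and suppose that $\dim\uf\geqslant2$ for some peripheral subgroup. For $X\in\uf\setminus\{0\}$, let $\lambda_1\geqslant\dots\geqslant\lambda_d$ be the eigenvalues of $H_0$ on $\Rb^d$. Each $\wedge^j\Gamma$ with $j<d$ is relatively $\Psf_1$-Anosov. Applied to it, \eqref{eq: divergent} gives $\lambda_j>\lambda_{j+1}$, and \eqref{eq: positive} shows that $\lambda_1+\dots+\lambda_j$ is even. The $\lambda_j$ are thus even and distinct, so $X$ has a single Jordan block. But when $\uf$ is made strictly upper triangular, some nonzero element has vanishing $(1,2)$-entry. This contradiction shows that all peripheral subgroups are virtually cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: plucker}]
We use translations of a matrix of polynomials whose entries grow faster than its determinant suggests. Give $x$ and $y$ the degrees $4$ and $3$, put $\rho=\max\{\abs x^{1/4},\abs y^{1/3}\}$, and let
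\[f=x^{12}+y^{16},\qquad B=f\begin{pmatrix}1&0\\0&1\end{pmatrix}+xy^7\begin{pmatrix}x^3y^4&-x^6\\y^8&-x^3y^4\end{pmatrix}.\]
The second summand is nilpotent, with entries of degree $49$. So $\det B=f^2\asymp\rho^{96}$.

Let $V'$ be the space of $\Rb^2$-valued polynomials of degree at most $46$, and let $V$ be spanned by $V'$ and the two columns of $B$. Differentiation maps $V$ into $V'$. Take the basis of $V$ consisting of the two constant coordinate vectors, then the remaining monomials of $V'$, then the columns of $B$. The matrix $T_v$ of translation by $v\in\Rb^2$ is unipotent. Its upper right $2\times2$ block is $B(v)$, and its other entries are $O(\rho^{46})$ as $v\to\infty$. Hence the upper right entry of $\wedge^2T_v$ is $f(v)^2$, and its other entries are $O(\rho^{95})$.

It follows that $P=\{T_v:v\in\Zb^2\}$ is discrete and $\Psf_2$-divergent, with a single limit flag. Let $\Gamma=\langle g^N\rangle*P'$ be a relatively $\Psf_2$-Anosov group given by Lemma~\ref{lem: pingpong}. Since $\norm{\wedge^2T_v}\asymp1+\rho^{96}$, the group $\wedge^2P'$ is almost ultrametric. So $\wedge^2\Gamma$ is relatively $\Psf_1$-Morse by Theorem~\ref{thm: characterization}.

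Suppose that $\Gamma$ is relatively $\Psf_2$-Morse. By Theorem~\ref{thm: general} with $\Phi=\wedge^2$, some $H\in\mathfrak{sl}(V)$ acts on $\wedge^2V$ as a grading. Put
\[a_t=\exp(tH),\qquad v_\pm=(\pm n^4,n^3),\qquad t=96\log n.\]
By \eqref{eq: bounded}, the matrices $\wedge^2(a_{-t}T_{v_\pm}a_t)$ are bounded as $n\to\infty$. Since $\wedge^2$ is proper on $\SL(V)$, the matrices $a_{-t}T_{v_\pm}a_t$ are bounded, and so is their sum. Therefore
\[\norm{\wedge^2(T_{v_+}+T_{v_-})}\lesssim D(\wedge^2a_t)\asymp n^{96}.\]
On the other hand, $B(v_+)+B(v_-)$ is diagonal with entries $4n^{48}\pm2n^{49}$. So $T_{v_+}+T_{v_-}$ has a $2\times2$ minor equal to $16n^{96}-4n^{98}$, a contradiction.
\end{proof}

\end{document}
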